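\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the amortized lower bound for approximate counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aden-Ali, Han, Nelson and Yu~\cite{AHNY22} proved that $k$ approximate counters need asymptotically $k$ times the memory of one, provided the relative error $\eps$ and the failure probability $\delta$ satisfy $\eps=O(1/\log\log(1/\delta))$. The difficult part of their theorem is a lower bound of $\Omega(\log\log(1/\delta))$ bits per counter.

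We give a short proof. It follows one quantity, the gap between a counter's true value and a soft maximum of the values consistent with the memory state. This gap can hardly decrease and is small at the end, so at some time it has been growing slowly at every scale. At that time one input bit per counter and per scale can be read from the memory. We also correct the clause of the theorem that concerns having many more counters than increments.
\end{abstract}

\section{Introduction}
An exact counter that reaches $n$ occupies about $\log n$ bits. Morris~\cite{Morris78} discovered that a randomized counter can be exponentially smaller if it only has to estimate its value. Nelson and Yu~\cite{NY22} determined the precise cost: for relative error $\eps$ and failure probability $\delta$, it is $\Theta(\min\{\log n,\ \log\log n+\log(1/\eps)+\log\log(1/\delta)\})$ bits. Savings of this size matter mostly when counters are kept in bulk, which led Aden-Ali, Han, Nelson and Yu~\cite{AHNY22} to ask:

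\medskip
{\it\noindent Can $k$ approximate counters share their memory, so that each costs asymptotically less than it would alone?}
\medskip

They showed that the answer is no when $\eps=O(1/\log\log(1/\delta))$. Their proof of the $\log\log(1/\delta)$ term bounds the information cost, in the sense of Braverman, Garg and Woodruff~\cite{BGW20}, of a single counter on a stream with random jumps at many scales. It supposes that the cost is small and isolates a scale that the algorithm neglects. It then conditions on the memory states at that scale and on a family of good events, and reaches a contradiction through an anti-concentration estimate. A direct sum reduction passes from one counter to $k$, and error correcting codes supply the other two terms. We know of no other proof of the theorem.

For deterministic algorithms there is a different approach. Ajtai et al.~\cite{ABJ22} label each memory state with the range of counts that can lead to it, and Wang~\cite{Wang24} combines such labels with a potential function to get tight worst-case bounds for $k$ counters. These labels are not informative for an algorithm that may err. Nor can we remove the errors by fixing the coins: a union bound over all streams would need $\delta$ exponentially small in $k$.

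\medskip
\noindent\textbf{Our Contribution:} We keep the hard stream of~\cite{AHNY22} and replace its analysis. The new ingredient is a soft version of the upper end of the label from~\cite{ABJ22,Wang24}, which tolerates errors. With it we decode input bits directly from one memory state, for all $k$ counters together. The argument (Lemmas~\ref{lem:slack} and~\ref{lem:main}) uses only the inequalities of Jensen, Markov and Fano. It needs no information cost, direct sum reduction or anti-concentration estimate. Fano's inequality also gives the other terms, without codes.

\begin{definition}[$(k,\eps,\delta)$-approximate counter]\label{def:counter}
Counters $N_1,\dots,N_k$ start at $0$, and \texttt{increment}$(i)$ adds $1$ to $N_i$. A randomized algorithm is a $(k,\eps,\delta)$-approximate counter if, after any fixed sequence of increments and for each $i$, its answer $\hat N_i$ to \texttt{query}$(i)$ satisfies\footnote{The inequality $|\hat N_i-N_i|>\eps N_i$ is strict, as in~\cite{NY22}, so that the requirement can be met when $N_i=0$.}
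\[
\bP\bigl(|\hat N_i-N_i|>\eps N_i\bigr)\le\delta .
\]
Its \emph{space} $S$ is the maximum, over sequences of at most $n$ increments, of the expected number of bits in its memory after the sequence.
\end{definition}

\begin{theorem}\label{thm:main}
Let $0<\eps\le 1/4$ and $0<\delta\le 1/16$, and consider any $(k,\eps,\delta)$-approximate counter.
\begin{enumerate}
\item[(a)] If $k\le n/2$ and $\eps\le 1/\log\log(1/\delta)$, then
\[
S=\Omega\bigl(k\min\{\log(n/k),\ \log\log(n/k)+\log(1/\eps)+\log\log(1/\delta)\}\bigr),
\]
and this is tight up to a constant factor.
\item[(b)] If $k>n/2$, then $S=\Omega(n\log\min\{4k/n,\,1/\delta\})$, and this is tight up to a constant factor and an additive $O(\log k)$. If $\delta\le n/k$, or if all $k$ answers must be accurate simultaneously with probability $1-\delta$, then $S=\Omega(n\log(4k/n))$, and this is tight up to a constant factor.
\end{enumerate}
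\end{theorem}

This is the main theorem of~\cite{AHNY22} with explicit thresholds and one necessary change. For $k>n/2$, the arXiv version of that paper asserts $S=\Omega(n\log(4k/n))$ regardless of $\delta$. Under the per-query guarantee of Definition~\ref{def:counter} that assertion is false: for constant $\delta$ and $k=n^2$, hashing achieves $S=O(n)$ (Section~\ref{sec:upper}). Part (b) gives the correct bound, and recovers the asserted one when $\delta$ is small or the guarantee is simultaneous.

\subsection{Preliminaries and notation}
We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $[r]=\{1,\dots,r\}$. A memory state $M$ is a nonempty bit string of length $|M|$. The initial state may be random, and each operation sees only its argument, the current state and fresh random bits. We write $R$ for all of the algorithm's random bits, including those used for queries. Our input streams are always independent of $R$.

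Each of our lower bounds ends with the following standard consequence of Fano's inequality~\cite{CT06}.

\begin{lemma}\label{lem:fano}
Let $V,W_1,\dots,W_r$ be independent, with each $W_j$ uniform on a set of size $q\ge2$, and let $M$ be a random nonempty bit string. Suppose that each $W_j$ can be guessed from $(M,V,W_1,\dots,W_{j-1})$ with error probability $p_j$, where the $p_j$ have average at most $1/8$. Then $\E|M|\ge\frac r8\log q$.
\end{lemma}
\begin{proof}
The numbers $4^{-|v|}$ sum to $1$ over nonempty strings $v$, so $H(M)\le2\,\E|M|$ by Gibbs' inequality. Let $h$ be the binary entropy function. The chain rule and Fano's inequality give
\[
H(M)\ge\sum_{j=1}^r I(M;W_j\mid V,W_1,\dots,W_{j-1})\ge\sum_{j=1}^r\bigl((1-p_j)\log q-h(p_j)\bigr).
\]
Since $h$ is concave and is below $5/8$ on $[0,1/8]$, the last sum is at least $\frac r4\log q$.
\end{proof}

\subsection{Proof overview}
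The hard stream has $T=4^L$ rounds. For each scale $\ell\in[L]$, once every $4^\ell$ rounds, each counter jumps by $0$ or $4^\ell$ at random. No count exceeds $N=LT$. We want to show that $\Omega(L)$ bits per counter are necessary when $\eps L$ is small and $\delta\le e^{-N}$.

Suppose first that the algorithm is deterministic and never errs. Fix a counter, let $X_t$ be its value after round $t$, and let $Y_t$ be the largest value consistent with the memory state at that time. The \emph{slack} $Y_t-X_t$ never decreases, because the history that attains $Y_t$ can be continued with the actual future. It ends at no more than $2\eps N$, so it grows by at most $2\eps L\ll1$ per round on average. Over a typical window of $4^\ell$ rounds, then, the change in $Y$ reveals the change in $X$ with error well below $4^\ell$. This is enough to read off the most recent jump of scale $\ell$. Going from the largest scale to the smallest, we extract $L$ bits about this counter from a single memory state.

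For a randomized algorithm we replace the maximum by $Y_t=\ln\E[e^{X_t}\mid M_t,R]$, where $M_t$ is the state. Events of probability $e^{-N}$ are too rare to inflate this soft maximum, and the slack is still monotone up to a constant in expectation. Everything else goes through.

\section{Lower Bounds}
Throughout, $\cA$ is a $(k,\eps,\delta)$-approximate counter with space $S$, where $\eps\le1/4$ and $\delta\le1/16$. We first establish the two properties of the slack, then use them to obtain the dependence on $\delta$, and finally treat the terms that need no streaming argument.

\subsection{The slack of a single counter}
Run $\cA$ on a random stream made of $T$ independent \emph{rounds}, each a batch of increments to the $k$ counters. Assume that no counter ever exceeds $N\le n/k$. Let $M_t$ be the state after round $t$, with $M_0$ the initial state. We reserve a separate part of $R$ for each round, so that $M_t$ is a function of $R$, $M_{t-1}$ and the batch of round $t$. Let $X_t^i$ be the value of counter $i$ after round $t$, and define
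\[
Y^i_t:=\ln\E\bigl[e^{X^i_t}\mid M_t,R\bigr],\qquad D^i_t:=Y^i_t-X^i_t .
\]
Thus $Y_t^i$ is a function of $(M_t,R)$, and the slack $D^i_t$ starts at $D_0^i=0$.

\begin{lemma}\label{lem:slack}
If $\delta\le e^{-N}$, then for every counter $i$:
\begin{enumerate}
\item[(i)] $\E D^i_T\le2\eps N+2$;
\item[(ii)] $\E|D^i_t-D^i_s|\le\E[D^i_t-D^i_s]+1$ for all $0\le s\le t\le T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $i$.

(i) Given $(M_T,R)$, let $X'$ be an independent copy of $X_T$. Then $\E e^{D_T}=\E e^{X'-X_T}$. The answer to the final query is a function of $(M_T,R)$, so each of $X_T$ and $X'$ lies within $\eps N$ of it except with probability $\delta$. Hence $X'-X_T\le2\eps N$ except with probability $2\delta$, and $X'-X_T\le N$ always. By Jensen's inequality,
\[
\E D_T\le\ln\E e^{D_T}\le\ln\bigl(e^{2\eps N}+2\delta e^{N}\bigr)\le2\eps N+2 .
\]

(ii) Let $F$ consist of $M_s$, $R$ and the batches of rounds $s+1,\dots,t$. These batches are independent of $(X_s,M_s,R)$, so $\E[e^{X_s}\mid F]=e^{Y_s}$. Also, $F$ determines $X_t-X_s$ and $M_t$, and therefore $Y_t$. Consequently
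\[
\E\bigl[e^{X_t-Y_t}\mid F\bigr]=e^{Y_s+(X_t-X_s)-Y_t}=e^{-(D_t-D_s)} .
\]
The left side has expectation $1$ by the definition of $Y_t$. Now apply the inequality $|u|\le u+e^{-u}$, valid for all real $u$, to $u=D_t-D_s$.
\end{proof}

\subsection{Amortized space complexity via decoding}

\begin{lemma}\label{lem:main}
Let $L\ge16$ be an integer with $\eps L\le1/100$ and $L4^L\le\min\{n/k,\ \ln(1/\delta)\}$. Then $S\ge kL/8$.
\end{lemma}
\begin{proof}
We use the stream of~\cite{AHNY22} with base $4$. Put $T=4^L$ and $N=LT$. For each counter $i$, each scale $\ell\in[L]$ and each multiple $s$ of $4^\ell$ in $\{0,\dots,T-1\}$, draw an independent fair bit $Z^i_{\ell,s}$. This bit contributes $4^\ell Z^i_{\ell,s}$ increments to counter $i$ in round $s+1$. Each scale adds at most $T$ to a counter, so no counter exceeds $N$, and Lemma~\ref{lem:slack} applies.

\medskip\noindent\emph{Choosing a time.}
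Let $d_t=\frac1k\sum_i\E D^i_t$ and $\gamma=2\eps L+2/T$. Then $d_0=0$, and $d_T\le\gamma T$ by Lemma~\ref{lem:slack}(i). So $d_t-\gamma t$ attains its minimum over $\{0,\dots,T\}$ at some $t\ge1$, which we fix. (This is the device behind Riesz's rising sun lemma.) For every $s<t$ we have $d_t-d_s\le\gamma(t-s)$, and Lemma~\ref{lem:slack}(ii) gives
\begin{equation}\label{eq:slow}
\frac1k\sum_{i=1}^k\E|D^i_t-D^i_s|\le\gamma(t-s)+1 .
\end{equation}

\noindent\emph{Decoding.}
Let $s_\ell$ be the largest multiple of $4^\ell$ that is less than $t$. Then $s_L\le\dots\le s_1<t$ and $t-s_\ell\le4^\ell$. The $kL$ bits to be decoded are the most recent ones, $W^i_\ell:=Z^i_{\ell,s_\ell}$, in order of decreasing $\ell$. Let $V$ consist of $R$ and all the other bits $Z^i_{\ell,s}$.

To guess $W^i_\ell$, suppose we know $M_t$, $V$ and the $W$'s of all scales above $\ell$. The unknown bits are the $W$'s of scales at most $\ell$, and they all act in rounds $s_\ell+1,\dots,t$. We can therefore simulate $\cA$ through round $s_\ell$ to obtain $M_{s_\ell}$, and then compute
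\[
Y^i_t-Y^i_{s_\ell}=(X^i_t-X^i_{s_\ell})+(D^i_t-D^i_{s_\ell}).
\]
Subtracting the contributions of the known bits to $X^i_t-X^i_{s_\ell}$ leaves
\[
G=4^\ell W^i_\ell+\sum_{j<\ell}4^jW^i_j+(D^i_t-D^i_{s_\ell}).
\]
Guess $W^i_\ell=1$ exactly when $G\ge\frac23\cdot4^\ell$. The middle sum lies in $[0,4^\ell/3)$, so the guess is right whenever $|D^i_t-D^i_{s_\ell}|<4^\ell/3$. By Markov's inequality and~\eqref{eq:slow}, the error probability averaged over $i$ is at most $3\gamma+3\cdot4^{-\ell}$. Averaged over $\ell$ as well, it is at most
\[
3\gamma+\frac1L\le\frac6{100}+\frac6{4^{16}}+\frac1{16}<\frac18 .
\]
Lemma~\ref{lem:fano} now gives $\E|M_t|\ge kL/8$. Every stream in our distribution has at most $kN\le n$ increments, so $S\ge\E|M_t|$.
\end{proof}

\subsection{Offline lower bound}
For the remaining terms it suffices to set the counters to random values and query them. In both lemmas below we apply Lemma~\ref{lem:fano} to the final state, with $V=R$.

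\begin{lemma}\label{lem:offline}
If $k\le n/2$, then
$S\ge\frac k8\max\bigl\{1,\ \log\log(n/k),\ \log\min\{n/k,\,1/(2\eps)\}\bigr\}$.
\end{lemma}
\begin{proof}
Let $Q$ be a set of at least two integers in $[0,n/k]$ such that the intervals $[(1-\eps)v,(1+\eps)v]$, $v\in Q$, are disjoint. Raise each counter to an independent uniform element of $Q$. A query identifies that element except with probability $\delta$, so $S\ge\frac k8\log|Q|$.

Since $\eps\le1/4$, we may take $Q$ to consist of $0$ and the powers of two up to $n/k$. Then $|Q|\ge\max\{2,\log(n/k)\}$. We may also take all the integers in $[0,\min\{n/k,1/(2\eps)\}]$, because $\eps(2v+1)<1$ whenever $v+1\le1/(2\eps)$. Then $|Q|\ge\min\{n/k,1/(2\eps)\}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $k>n/2$, then $S\ge\frac n{64}\log\min\{4k/n,\,1/\delta\}$. If all $k$ answers are accurate simultaneously with probability $1-\delta$, then $S\ge\frac n{64}\log(4k/n)$.
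\end{lemma}
\begin{proof}
Let $g=\min\{k,n\}\ge n/2$ and $b=\lfloor\min\{k/g,\,1/(8\delta)\}\rfloor\ge1$. Form $g$ disjoint groups of $b$ counters. In each group, independently, choose uniformly among $b+1$ options: increment one of its counters once, or do nothing. Querying the whole group reveals the choice except with probability $b\delta\le1/8$. Hence $S\ge\frac g8\log(b+1)$, and $(b+1)^4\ge8(b+1)\ge\min\{4k/n,1/\delta\}$. Under the simultaneous guarantee the error probability is at most $\delta$ for any $b$, so we can take $b=\lfloor k/g\rfloor$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Part (b) follows from Lemma~\ref{lem:sparse}. For part (a), let
\[
L=\Bigl\lfloor\min\Bigl\{\tfrac13\log(n/k),\ \tfrac13\log\ln(1/\delta),\ \tfrac1{100\eps}\Bigr\}\Bigr\rfloor .
\]
If $L\ge16$, then Lemma~\ref{lem:main} applies, because $L4^L\le8^L$. If $L<16$, we use $S\ge k/8$ from Lemma~\ref{lem:offline}. In either case $S=\Omega(k(L+1))$. As $1/\eps\ge\log\log(1/\delta)$, this says that
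\[
S=\Omega\bigl(k\min\{\log(n/k),\ \log\log(1/\delta)\}\bigr).
\]
Lemma~\ref{lem:offline} gives the same bound with $\log\log(n/k)$ or $\log(1/\eps)$ in place of $\log\log(1/\delta)$. Averaging the three bounds proves the claim.
\end{proof}

\section{Upper bounds}\label{sec:upper}
There are $\binom{n+k}{k}$ vectors of $k$ nonnegative integers with sum at most $n$. Exact counting therefore takes $O(k\log(n/k))$ bits when $k\le n/2$, and $O(n\log(4k/n))$ bits when $k>n/2$. This matches the first term of the minimum in Theorem~\ref{thm:main}(a), and the last claim of Theorem~\ref{thm:main}(b).

For the second term in part (a) we use the known algorithm for one counter, as~\cite{AHNY22} does. Its space bound is stated in~\cite{NY22} as a tail estimate, which implies the following.

\begin{theorem}[{\cite[Theorem 1.1]{NY22}}]
For $\eps,\delta\in(0,1/2)$ there is a $(1,\eps,\delta)$-approximate counter whose state after $N$ increments has expected length $O(\log\log(N+4)+\log(1/\eps)+\log\log(1/\delta))$.
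\end{theorem}

Run $k$ copies and concatenate their states in self-delimiting form, which costs a constant factor. Since $\sum_iN_i\le n$ and $x\mapsto\log\log(x+4)$ is increasing and concave, the expected total length is
\[
O\bigl(k(\log\log(n/k+4)+\log(1/\eps)+\log\log(1/\delta))\bigr).
\]
This matches the second term, as $\log\log(n/k+4)\le\log\log(n/k)+2$ for $k\le n/2$.

It remains to match the first claim of part (b). Let $B=\lceil n/\delta\rceil$. If $k\le B$, exact counting suffices. Otherwise we hash, as in the approximate membership testers of Carter et al.~\cite{CFG78}. Draw $f\colon[k]\to[B]$ from a universal family~\cite{CW79}, so that any two indices collide with probability at most $1/B$ and $f$ takes $O(\log k)$ bits to store. Keep $B$ exact counters, and direct each operation on $i$ to counter $f(i)$. At most $n$ indices have been incremented, so the answer for any given $i$ is exact except with probability $n/B\le\delta$. (Increments after the $n$th, if allowed, can be recorded exactly in a second table.) The space is
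\[
O\Bigl(\log\binom{n+B}{n}+\log k\Bigr)=O\bigl(n\log(1/\delta)+\log k\bigr).
\]
For constant $\delta$ and $k=n^2$ this is $O(n)$, the counterexample mentioned in the introduction. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
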